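\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator\Ai{Ai}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\newcommand{\Rp}{\mathbb R_+}
\numberwithin{equation}{section}

\begin{document}

\title{Pole-Free Sectors without the Painlev\'e Property:\\
a Sharp Form of Dubrovin's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tritronqu\'ee solution of the first Painlev\'e equation and the Hastings--McLeod solution of the second have no poles in whole sectors of the complex plane. We show that this phenomenon does not depend on integrability. For $\mu>0$, the tritronqu\'ee solution of $y''=6y^2-x^\mu$ is free of singularities in the closed sector $|\arg x|\le 4\pi/(\mu+4)$, and bounded at its vertex, if and only if $\mu<8$. Only the case $\mu=1$, which is Dubrovin's conjecture, has the Painlev\'e property. We also extend the theorem of Huang, Xu and Zhang on the Hastings--McLeod solution to all positive solutions of $y''=2y^3-Q(x)y$, for an infinite-dimensional class of coefficients $Q$. The proofs rest on positivity properties of a single Riccati system and use no numerical estimates.
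\end{abstract}

\section{Introduction}

Every solution of the first two Painlev\'e equations
\[
\textrm{PI}\quad y''=6y^2-x,\qquad\qquad \textrm{PII}\quad y''=2y^3+xy+\alpha
\]
is meromorphic, and a typical solution has poles in every direction. Boutroux \cite{Bou} found exceptional solutions, called truncated, which have no poles of large modulus in certain sectors. Asymptotic analysis does not tell us whether poles of moderate size occur in these sectors. This is often what matters in applications, where the variable $x$ stays bounded.

In their work on the focusing nonlinear Schr\"odinger equation, Dubrovin, Grava and Klein \cite{DGK} conjectured that the tritronqu\'ee solution of PI has no poles at all in its sector of opening $8\pi/5$. The positive axis had been treated by Joshi and Kitaev \cite{JK}, and the conjecture was proved by Costin, Huang and Tanveer \cite{CHT}. Novokshenov \cite{Nov} proposed that the same passage from infinity to the whole sector holds for $2$- and $3$-truncated Painlev\'e transcendents in general. For the Hastings--McLeod solution \cite{HM} of PII with $\alpha=0$, Bertola \cite{Ber} proved this in the sector $|\arg x|\le\pi/3$ by an operator norm estimate, and Huang, Xu and Zhang \cite{HXZ} proved it in the opposite sector. The proofs in \cite{CHT,HXZ} construct accurate approximations to one particular solution and bound the error. They leave open why the sectors are free of poles, and the lack of a uniform argument is pointed out at the end of \cite{HXZ}.

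Truncated solutions also exist for the perturbed equations
\begin{align}
y''&=6y^2-x^\mu,\label{eq:P1}\\
y''&=2y^3+x^\mu y,\label{eq:P2}
\end{align}
studied by Joshi \cite{Jos}, Olde Daalhuis \cite{OD}, and Holroyd and Joshi \cite{HJ}. For $\mu\neq0,1$ these equations lack the Painlev\'e property: their movable singularities are logarithmic branch points. Much less is known about them in the finite plane. Olde Daalhuis \cite[\S1]{OD} observed in numerical examples that the tritronqu\'ee solution of \eqref{eq:P1} seems to have no singularity on the positive axis, and noted that the method of \cite{JK} does not appear to apply when $\mu\ne1$.

In this paper we determine exactly for which $\mu>0$ Dubrovin's statement holds for \eqref{eq:P1}. We also prove the Hastings--McLeod statement for a class of equations containing \eqref{eq:P2}.

\section{Statement of results}

Write $\Rp=[0,\infty)$ and $\Sigma_\theta=\{|\arg x|\le\theta\}\cup\{0\}$. A function is \emph{regular} on a closed sector if it is holomorphic near each nonzero point of the sector and continuous at the vertex. For a solution of a second order equation we require the same of its derivative. If the equation is holomorphic at $0$, a regular solution is holomorphic there too.

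Equation \eqref{eq:P1} has a unique solution $Y_\mu$, the \emph{tritronqu\'ee solution}, such that
\begin{equation}\label{eq:tri}
Y_\mu(x)\sim-x^{\mu/2}/\sqrt6,\qquad x\to\infty,
\end{equation}
in every closed subsector of $|\arg x|<4\pi/(\mu+4)$; see \cite{Jos} and \cite[\S1]{OD}. It is initially defined for large $|x|$, and by uniqueness it is real for real $x$. Our main result is the following.

\begin{thm}\label{thm:1}
Let $\mu>0$.
\begin{enumerate}
\item[(i)] If $\mu<8$, then $Y_\mu$ is regular on the closed sector $|\arg x|\le4\pi/(\mu+4)$, and $Y_\mu'<0$ on $\Rp$. It has no holomorphic continuation to a wider sector, except when $\mu=2$, where $Y_2=-x/\sqrt6$.
\item[(ii)] If $\mu=8$, then $Y_8=x^{-2}-x^4/\sqrt6$ has a pole at the vertex.
\item[(iii)] If $\mu>8$, then $Y_\mu$ blows up at a point $x_0>0$.
\end{enumerate}
\end{thm}

The proof also shows that the Stokes multiplier of $Y_\mu$ is nonzero for $0<\mu<8$, $\mu\ne2$. Part (iii) shows that the numerical observation in \cite{OD} does not extend to all $\mu$.

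For the cubic equation we can allow a general coefficient. Let $0<\theta<\pi/2$. We call $Q$ \emph{$\theta$-admissible} if it is regular on $\Sigma_\theta$, is nonnegative, nondecreasing and unbounded on $\Rp$, and satisfies
\[
\im\bigl(e^{2i\theta}Q(x)\bigr)\ge0\qquad\text{for }0\le\arg x\le\theta .
\]
For example, any nonconstant finite sum $\sum c_jx^{\mu_j}$ with $c_j>0$ and $0\le\mu_j\le\mu$ is admissible for $\theta=\pi/(\mu+2)$.

\begin{thm}\label{thm:2}
Let $Q$ be $\theta$-admissible. Every solution of $y''=2y^3-Q(x)y$ that is positive on $\Rp$ is regular and zero-free on $\Sigma_\theta$. Moreover, $\im(e^{i\theta}y)>0$ for $0\le\arg x\le\theta$.
\end{thm}

\begin{thm}\label{thm:3}
Let $\mu>0$ and $p>1$. Every solution of $y''=x^\mu y+2y^p$ that is positive on $\Rp$ and tends to $0$ at $+\infty$ is regular and zero-free on $\Sigma_{\pi/(\mu+2)}$.
\end{thm}

For each odd integer $\mu\ge1$, equation \eqref{eq:P2} has a solution of Hastings--McLeod type, which is positive on $\mathbb R$ and tends to $0$ at $+\infty$; see \cite{HM} and \cite[\S4]{HJ}. Applying Theorem \ref{thm:3} to $y(x)$ and Theorem \ref{thm:2} to $y(-x)$ gives the following.

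\begin{cor}\label{cor}
For every odd $\mu\ge1$, the Hastings--McLeod solution of \eqref{eq:P2} is holomorphic and zero-free in the two closed sectors $|\arg(\pm x)|\le\pi/(\mu+2)$.
\end{cor}

For $\mu=1$, the absence of poles in Theorem \ref{thm:1} is due to \cite{CHT}, and in Corollary \ref{cor} to \cite{Ber,HXZ}. We do not use these results.

\section{Strategy of proof}\label{sec:strategy}

All three theorems are reduced to the system
\begin{equation}\label{eq:sys}
w'+w^2=A+P,\qquad P'=\kappa wP-\gamma A',
\end{equation}
where $A$ is a given function and $\kappa,\gamma$ are positive constants. It arises in two ways.
\begin{itemize}
\item If $y''=2y^3-Qy$, then \eqref{eq:sys} holds with $w=y$, $A=Q/2$ and $(\kappa,\gamma)=(2,1)$.
\item Let $y''=q(x)y+\epsilon y^p$, with $\epsilon$ constant. The energy $E=y'^2-qy^2-2\epsilon y^{p+1}/(p+1)$ satisfies $E'=-q'y^2$. With $c=(p-1)/2$, it follows that \eqref{eq:sys} holds for
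\begin{equation}\label{eq:red}
w=-c\,\frac{y'}y,\qquad A=c^2q,\qquad P=c(c+1)\frac E{y^2},\qquad(\kappa,\gamma)=\Bigl(\frac2c,\,1+\frac1c\Bigr).
\end{equation}
\end{itemize}
We apply the second reduction, with $p=2$, to the difference of two solutions of \eqref{eq:P1}. For the Painlev\'e equations, substitutions of this kind are classical; see \cite[Ch.~XIV]{Inc}.

Put $\varphi=\exp\int w$, so that $\varphi''=(A+P)\varphi$. Along a line $x=x_1+se^{i\theta}$, the \emph{flux}
\begin{equation}\label{eq:flux}
J=\im\bigl(e^{i\theta}\varphi'\overline\varphi\bigr)=|\varphi|^2\im(e^{i\theta}w)
\qquad\text{satisfies}\qquad
\frac{dJ}{ds}=|\varphi|^2\im\bigl(e^{2i\theta}(A+P)\bigr).
\end{equation}
This is Hille's Green transform \cite[Ch.~XXI]{Inc}. It turns a half-plane condition on $A+P$ into one on $w$. In the other direction, the second equation in \eqref{eq:sys} expresses $P$ as an average along the trajectories of $dx/d\tau=1/w$, and the condition on $w$ keeps these trajectories in the sector. For Theorems \ref{thm:2} and \ref{thm:3} we combine the two facts in a fixed point argument. For Theorem \ref{thm:1}, the coefficient $A$ is itself unknown, and we use continuity in $\mu$, starting from $\mu=2$.

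We shall use three standard facts. The letter $K$ denotes positive constants.
\begin{enumerate}
\item[(F1)] A holomorphic function in a disc with values in a closed half-plane is $O(1/\rho)$, where $\rho$ is the distance to the boundary.
\item[(F2)] If $F$ is holomorphic and zero-free in $|\arg x|<\theta$ with $|\arg F|\le\pi$, then $|F'/F|\le K/\rho$, by the gradient estimate for $\arg F$. So $F$ grows at most polynomially as $x\to+\infty$, and $|F|\le K|F(1)|$ on each compact set, with $K$ independent of $F$.
\item[(F3)] Our systems are polynomial in the unknowns. If a solution stays bounded along a segment ending at a point where the coefficients are holomorphic, it continues holomorphically to that point. At the vertex, where the coefficients are only continuous, Picard iteration gives a unique regular local solution with given data. Solutions depend continuously on their data and on $\mu$, uniformly on compact sets, the vertex included.
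\end{enumerate}
The next lemma excludes singularities on the edge of a sector without describing their form. It is our substitute for the Painlev\'e property.

\begin{lem}\label{lem:bdry}
Let $(w,P)$ be a holomorphic solution of \eqref{eq:sys} in a disc, and let $A$ be holomorphic at a boundary point $x_0$. Suppose that on the radius ending at $x_0$,
\[
|P|\le K/|x-x_0|,\qquad|w\varphi^2|\ge1/K .
\]
Then $(w,P)$ continues holomorphically to $x_0$.
\end{lem}

\begin{proof}
Fix $x_1$ on the radius, near $x_0$. For $x$ between $x_1$ and $x_0$,
\[
\varphi(x)=\varphi(x_1)+\varphi'(x_1)(x-x_1)+\int_{x_1}^x(x-s)(A+P)(s)\varphi(s)\,ds .
\]
The kernel is bounded, since $|x-s|\le|x_0-s|$. By Gr\"onwall's inequality $\varphi$ is bounded, and hence $\varphi'=O(|\log|x-x_0||)$. Therefore
\[
w=\varphi'^2/(w\varphi^2)=O(\log^2|x-x_0|)
\]
is integrable. The linear equation for $P$ now shows that $P$ is bounded. Then $\varphi'$ and $w$ are bounded too, and (F3) applies.
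\end{proof}

Throughout, $S=\{0\le\arg x\le\theta\}\cup\{0\}$ is the upper half of $\Sigma_\theta$, and $\Gamma=e^{i\theta}\Rp$ is its upper edge. Section \ref{sec:pos} contains the fixed point argument. Sections \ref{sec:inf}--\ref{sec:sector} treat $Y_\mu$ near infinity, on the positive axis, and in the sector. The theorems are proved in Section \ref{sec:proofs}.

\section{Analysis of positive solutions of the Riccati system}\label{sec:pos}

For a positive function $w$ on $(0,\infty)$, set
\[
P[w](x)=\gamma\int_x^\infty A'(s)\exp\Bigl(-\kappa\int_x^sw\Bigr)ds .
\]

\begin{prop}\label{prop:pos}
Let $\kappa,\gamma>0$, and assume one of the following:
\begin{enumerate}
\item[(I)] $A$ is $\theta$-admissible and $\gamma=1$;
\item[(II)] $A$ is a positive multiple of $x^\mu$, where $\mu>0$, and $\theta=\pi/(\mu+2)$.
\end{enumerate}
Then every positive solution $w_*$ of $w'+w^2=A+P[w]$ on $\Rp$ is regular on $\Sigma_\theta$, and $\im(e^{i\theta}w_*)>0$ on $S$.
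\end{prop}

\begin{proof}
Put $w_0=w_*(0)$. For a continuous $V\ge0$ on $\Rp$, let $\mathcal R(V)=\varphi'/\varphi$, where
\[
\varphi''=V\varphi,\qquad\varphi(0)=1,\qquad\varphi'(0)=w_0.
\]
This is the solution of $w'+w^2=V$ with $w(0)=w_0$. It is positive and increases with $V$. The function $w_-=\mathcal R(A)$ has a positive lower bound $c_0$, because $A\to\infty$. In both cases $A$ is admissible, so $P[c_0]$ is finite by (F2). Put $w_+=\mathcal R(A+P[c_0])$.

Let $\mathcal K$ be the set of holomorphic functions $w$ in the open sector $|\arg x|<\theta$ such that
\[
w_-\le w\le w_+\ \text{ on }(0,\infty),\qquad\im(e^{i\theta}w)\ge0\ \text{ for }0\le\arg x<\theta .
\]
These functions are zero-free with $|\arg w|\le\pi$. The set $\mathcal K$ is convex, and by (F2) it is compact for locally uniform convergence.

\medskip\noindent\emph{Step 1: from $V$ to $w$.}
Suppose that $V$ also extends holomorphically to the open sector, with
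\begin{equation}\label{eq:Vsign}
\im(e^{2i\theta}V)\ge0\qquad\text{for }0\le\arg x<\theta .
\end{equation}
Then $\varphi$ extends too. Each point with $0\le\arg x<\theta$ has the form $x_1+se^{i\theta}$ with $x_1>0$ and $s\ge0$. By \eqref{eq:flux}, at this point
\begin{equation}\label{eq:Jlow}
J\ge\varphi(x_1)\varphi'(x_1)\sin\theta\ge w_0\sin\theta .
\end{equation}
So $\varphi$ has no zeros, $\mathcal R(V)$ is holomorphic in the open sector, and $\im(e^{i\theta}\mathcal R(V))>0$ in its upper half. In particular $w_-\in\mathcal K$.

\medskip\noindent\emph{Step 2: from $w$ to $V$.}
Let $w\in\mathcal K$. We show that $V=A+P[w]$ extends and satisfies \eqref{eq:Vsign}. In the upper half-sector, the harmonic function $\arg w$ lies in $[-\theta,\pi-\theta]$, and it vanishes on $(0,\infty)$. The maximum principle for bounded harmonic functions gives
\begin{equation}\label{eq:cone}
0\le\arg(xw)\le\frac\pi\theta\arg x .
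\end{equation}
In the variable $z=x^{\pi/(2\theta)}$, the equation $dx/d\tau=1/w$ becomes $dz/d\tau=G(z)$ with $G=\pi z/(2\theta xw)$. By \eqref{eq:cone} and symmetry, $G$ maps the right half-plane to itself. Such a vector field is forward complete, as shown by Berkson and Porta \cite{BP}. Indeed, the Schwarz--Pick inequality gives
\[
\frac d{d\tau}\log\frac{|G(z)|}{\re z}=\re G'(z)-\frac{\re G(z)}{\re z}\le0,
\]
so each trajectory has bounded hyperbolic speed. Thus the flow $\Phi_\tau(x)$, $\tau\ge0$, consists of holomorphic self-maps of the open sector. It preserves the positive axis, and hence the upper half-sector.

For $x>0$ we have $x\le\Phi_\tau(x)\le x+\tau/c_0$. The substitution $s=\Phi_\tau(x)$ gives
\begin{equation}\label{eq:avg}
P[w](x)=\gamma\int_0^\infty e^{-\kappa\tau}\,\frac{A'}{w}\bigl(\Phi_\tau(x)\bigr)\,d\tau .
\end{equation}
In case (I), integration by parts turns this into
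\[
V(x)=\kappa\int_0^\infty e^{-\kappa\tau}A\bigl(\Phi_\tau(x)\bigr)\,d\tau .
\]
In case (II), \eqref{eq:cone} shows that $-2\theta\le\arg(A'/w)\le\mu\theta=\pi-2\theta$ in the upper half-sector. So in each case the relevant integrand is a holomorphic function of $x$ which is positive on $(0,\infty)$ and satisfies \eqref{eq:Vsign}. By (F2), convergence of the integral at $x=1$ implies locally uniform convergence. This proves the claim.

\medskip\noindent\emph{Step 3: a fixed point.}
For $w\in\mathcal K$ we have $0\le P[w]\le P[c_0]$ on $\Rp$. By Steps 1 and 2, the map $w\mapsto\mathcal R(A+P[w])$ sends $\mathcal K$ into itself. It is continuous, by dominated convergence on the positive axis and Vitali's theorem. By the Schauder--Tychonoff theorem it has a fixed point.

\medskip\noindent\emph{Step 4: uniqueness.}
Let $w_1,w_2$ be positive solutions on $\Rp$ with the same value at $0$, and put $P_j=P[w_j]>0$. Then
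\begin{align*}
(w_1-w_2)'&=-(w_1+w_2)(w_1-w_2)+(P_1-P_2),\\
(P_1-P_2)'&=\kappa P_2(w_1-w_2)+\kappa w_1(P_1-P_2).
\end{align*}
If $P_1(0)>P_2(0)$, both differences are positive for all $x>0$. But $w_1>w_2$ implies $P[w_1](0)<P[w_2](0)$, a contradiction. By symmetry $P_1(0)=P_2(0)$, and so $w_1=w_2$. Hence the fixed point is $w_*$.

\medskip\noindent\emph{Step 5: the boundary.}
By \eqref{eq:Vsign}, (F1) and \eqref{eq:Jlow}, Lemma \ref{lem:bdry} applies at each point of $\Gamma\setminus\{0\}$. The lower edge follows by reflection. In the unknowns $w$ and $P+\gamma A$, system \eqref{eq:sys} has coefficients that are continuous at the vertex, so (F3) gives regularity there. Finally, \eqref{eq:Jlow} holds on all of $S$ by continuity.
\end{proof}

\section{Analysis of $Y_\mu$ near infinity}\label{sec:inf}

In Sections \ref{sec:inf}--\ref{sec:sector} we write $Y=Y_\mu$ and
\[
\nu=\frac\mu2,\qquad\theta=\frac{2\pi}{\mu+4},\qquad m(x)=e^{-2i\theta}Y(e^{-i\theta}x),\qquad m^*(x)=\overline{m(\bar x)} .
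\]
Both $m$ and $m^*$ solve \eqref{eq:P1}. On $S$, the function $m$ represents $Y$ in $-\theta\le\arg x\le0$, and $m^*$ represents $Y$ in $-2\theta\le\arg x\le-\theta$. By reflection, $Y$ is regular on $\Sigma_{2\theta}$ once $m$ and $m^*$ are regular on $S$.

We use Boutroux's variables $y=x^\nu h(t)/\sqrt6$, where $t$ is the positive multiple of $x^{1+\mu/4}$ with $(dt/dx)^2=2\sqrt6\,x^\nu$. Then $S$ becomes the quadrant $0\le\arg t\le\pi/2$, and \eqref{eq:P1} becomes
\begin{equation}\label{eq:h}
h''+\frac ath'+\frac k{t^2}h=\frac{h^2-1}2,\qquad a=\frac{5\mu}{\mu+4},\quad k=\frac{4\mu(\mu-2)}{(\mu+4)^2}.
\end{equation}
The following asymptotics are of a standard kind. We include the proof because we need them up to $\Gamma$ and uniformly in $\mu$.

\begin{lem}\label{lem:inf}
For large $x\in S$ we have $m^*=m+Cd$, where $C$ is a constant and $d$ is holomorphic, zero-free, positive for real $x$, and solves
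\begin{equation}\label{eq:d}
d''=12md+6Cd^2 .
\end{equation}
The functions $w=-d'/(2d)$ and $P=3w^2-9m-3Cd$ satisfy
\begin{equation}\label{eq:sys1}
w'+w^2=3m+P,\qquad P'=4wP-9m' .
\end{equation}
As $x\to\infty$ in $S$,
\begin{equation}\label{eq:asy}
\begin{gathered}
m=x^\nu/\sqrt6+O(x^{-2}),\qquad d\sim x^\nu t^{-a/2}e^{-t},\\
m'\sim c_1x^{\nu-1},\qquad w\sim c_2x^{\mu/4},\qquad P\sim c_3x^{\mu/4-1},
\end{gathered}
\end{equation}
with $c_j>0$. All these objects depend continuously on $\mu>0$, and the asymptotics are locally uniform in $\mu$.
\end{lem}

Up to a nonzero factor, $C$ is the Stokes multiplier of $Y$.

\begin{proof}
With $h=1+\xi$, equation \eqref{eq:h} reads
\[
\xi''-\xi=\tfrac12\xi^2-a\xi'/t-k(1+\xi)/t^2.
\]
Let $D_T$ be the union of the half-planes $\im(e^{-i\psi}t)>T$ over $|\psi|\le\pi/4$. On bounded holomorphic functions in $D_T$, the operator $d^2/dt^2-1$ has the inverse
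\[
\mathcal GF(t)=-\frac12\int_{-\infty}^\infty\exp(-e^{i\psi}|s|)\,F(t+e^{i\psi}s)\,e^{i\psi}\,ds .
\]
Here $\psi$ corresponds to any half-plane containing $t$; by Cauchy's theorem the choice does not matter. We have $\sup|\mathcal GF|+\sup|(\mathcal GF)'|\le3\sup|F|$. For large $T$, the integral equation for $\xi$ is therefore a contraction on a fixed small ball in the norm $\sup|\xi|+\sup|\xi'|$. Its solution has norm $O(T^{-2})$ and is continuous in $\mu$. By \eqref{eq:tri} and Cauchy's estimates, this is the solution corresponding to $m$. Since $T$ may be increased at will, $\xi,\xi'=O(t^{-2})$ for $0\le\arg t\le\pi$. This gives the statements on $m$ and $m'$.

Next substitute $d=x^\nu t^{-a/2}e^{-t}(1+\chi)$ in \eqref{eq:d}. We obtain
\[
\chi''-2\chi'=F:=b(t)(1+\chi)+\tfrac{\sqrt6}2\,Ct^{-a/2}e^{-t}(1+\chi)^2,
\]
where $b=\xi+(a(a-2)/4-k)t^{-2}=O(t^{-2})$. We solve this through
\begin{equation}\label{eq:volt}
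\chi(t)=\frac12\int_0^\infty(1-e^{-2s})F(t+s)\,ds .
\end{equation}
In the quadrant, $|t+s|^2\ge|t|^2+s^2$ and $|e^{-t}|\le1$. Since $a>0$, equation \eqref{eq:volt} is a contraction on $\sup|\chi|\le1/2$ for large $|t|$, uniformly for bounded $C$. Its solution satisfies $\chi,\chi'=O(|t|^{-1}+|t|^{-a/2})$.

We now choose $C$. For large real $x$, the difference $\delta=m^*-m$ is polynomially bounded and solves the real linear equation $\delta''=12(\re m)\delta$. The same construction on the real axis, with $\re b$ in place of $b$ and no quadratic term, gives a positive solution $d_0\sim x^\nu t^{-a/2}e^{-t}$ of this equation, continuous in $\mu$. Solutions independent of $d_0$ grow exponentially in $t$. So $\delta=Cd_0$, with $C$ continuous in $\mu$. Since $12\re m=12m+6\delta$, the function $d_0$ solves \eqref{eq:d}, and uniqueness in \eqref{eq:volt} on the real axis gives $d_0=d$.

System \eqref{eq:sys1} is \eqref{eq:red} with $p=2$, and $w\sim\frac12\,dt/dx$. Finally, $P$ is polynomially bounded and
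\begin{equation}\label{eq:Pd}
(Pd^2)'=-9m'd^2 .
\end{equation}
Integrating along the half-line $t+\Rp$ gives $P\sim9m'/(4w)$.
\end{proof}

\section{Analysis of $Y_\mu$ on the positive axis}\label{sec:axis}

The threshold $\mu=8$ comes from comparison with the first two terms of the asymptotic series,
\[
Z(x)=-\frac{x^\nu}{\sqrt6}+\frac\lambda{x^2},\qquad\lambda=\frac{\mu(\mu-2)}{48}.
\]
The difference $\eta=Y-Z$ satisfies
\begin{equation}\label{eq:eta}
\eta''=12Z\eta+6\eta^2+g,\qquad g=6\lambda(\lambda-1)x^{-4}.
\end{equation}
For $\mu=2$ and $\mu=8$ we have $\lambda=0$ and $\lambda=1$, respectively. In these cases $Z$ solves \eqref{eq:P1}, and so $Y=Z$.

\begin{prop}\label{prop:axis}
If $2<\mu<8$, then $Y$ continues to a solution on all of $\Rp$. If $\mu>8$, then $Y$ blows up at a point $x_0>0$.
\end{prop}

\begin{proof}
Let $(x_0,\infty)$, with $x_0\ge0$, be the maximal interval of existence in $(0,\infty)$. Near $x_0$ the function $Y''$ is bounded below, so $Y$ has a limit in $(-\infty,+\infty]$ as $x\downarrow x_0$. If the limit is finite, then $Y''$ is bounded. In that case $x_0=0$ and $Y$ extends to $\Rp$. If the limit is infinite, then $Y'<0$ near $x_0$. Integrating $Y''\sim6Y^2$ gives $Y'^2\sim4Y^3$, and hence
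\begin{equation}\label{eq:blow}
Y\sim(x-x_0)^{-2}.
\end{equation}

By Lemma \ref{lem:inf}, $\eta=O(x^{-2})$ at infinity in $\Sigma_\theta$. Cauchy's estimates and \eqref{eq:eta} give $\eta=O(x^{-4-\nu})$ in smaller sectors. Repeating this step gives $\eta\sim-g/(12Z)$. Thus $g\eta>0$ for large $x>0$, and
\[
\mathcal E=\tfrac12\eta'^2-6Z\eta^2-2\eta^3-g\eta
\]
tends to $0$ at $+\infty$. Moreover,
\[
\mathcal E'=-6Z'\eta^2+4g\eta/x,
\]
and $Z'<0$ because $\lambda>0$. If $\eta$ had a largest zero $x_1>x_0$, then $\mathcal E'>0$ on $(x_1,\infty)$, and so $\mathcal E(x_1)<0$. But $\mathcal E(x_1)=\eta'(x_1)^2/2$. Hence $g\eta>0$ on all of $(x_0,\infty)$.

If $2<\mu<8$, then $0<\lambda<1$ and $Y<Z<\lambda x^{-2}$. This excludes \eqref{eq:blow} for every $x_0\ge0$. If $\mu>8$, then $\lambda>1$ and $Y>Z$. Were $x_0=0$, this would exclude both a finite limit and \eqref{eq:blow}. So $x_0>0$.
\end{proof}

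\section{Analysis of $Y_\mu$ in the whole sector}\label{sec:sector}

We call $\mu$ \emph{good} if the functions $m,w,P$ of Lemma \ref{lem:inf} continue to regular functions on $S$, and
\begin{enumerate}
\item[(a)] $m'$, $w$ and $P$ have no zeros on $S$;
\item[(b)] $\im(e^{2i\theta}P)>0$ on $\Gamma$;
\item[(c)] if $\mu\le2$, then $\re m'>0$ on $\Rp$.
\end{enumerate}
Our goal is the following.

\begin{prop}\label{prop:good}
Every $\mu\in(0,8)$ is good.
\end{prop}

The set of good $\mu$ is open. Indeed, \eqref{eq:asy} shows that (a)--(c) hold for large $|x|$, locally uniformly in $\mu$; for (b), note that $2\theta+(\mu/4-1)\theta=\pi/2$. On the remaining compact set, regularity and (a)--(c) persist under small changes of $\mu$, by (F3). It remains to show that the set contains $2$ and is closed in $(0,8)$.

\subsection{The starting point}

\begin{lem}\label{lem:two}
The value $\mu=2$ is good.
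\end{lem}

\begin{proof}
Here $\theta=\pi/3$, $m=x/\sqrt6$ and $C=0$. So $d$ is a positive multiple of $\Ai(\beta x)$, where $\beta^3=2\sqrt6$. Since $\im(e^{2i\theta}m)>0$ on $S\setminus\Gamma$, the function $\im(e^{i\theta}d'\bar d)$ increases strictly along each half-line $x_1+e^{i\theta}\Rp$ with $x_1>0$. It tends to $0$ along these half-lines, so it is negative. On $\Gamma$ it is constant, equal to $d(0)d'(0)\sin\theta<0$. Thus $w$ and $P$ are regular, and $\im(e^{i\theta}w)>0$ on $S$.

The vector field $1/w$ is bounded on $S$, is real and positive on $\Rp$, and points into $S$ on $\Gamma\setminus\{0\}$. Its trajectories $x(\tau)$ therefore stay in $S$ for all $\tau\ge0$. Since $P$ is polynomially bounded, \eqref{eq:sys1} gives
\[
e^{2i\theta}P(x(0))=\frac9{\sqrt6}\int_0^\infty e^{-4\tau}\frac{e^{2i\theta}}{w(x(\tau))}\,d\tau .
\]
As $e^{2i\theta}/w=-1/(e^{i\theta}w)$, the right side has positive imaginary part. Conditions (a)--(c) follow.
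\end{proof}

\subsection{A priori bounds}

On $\Rp$ write $m=M+iv$. Wherever the functions involved have been continued, $w$ is real and $Cd=-2iv$. Hence $v\to0$ at $+\infty$, and
\begin{equation}\label{eq:real}
M''=6M^2-6v^2-x^\mu,\qquad v''=12Mv,\qquad v'=-2wv,\qquad\im P=-3v .
\end{equation}
On $\Gamma$ we have
\begin{equation}\label{eq:ray}
m(re^{i\theta})=e^{-2i\theta}Y(r),\qquad m'(re^{i\theta})=e^{-3i\theta}Y'(r).
\end{equation}
For $\mu\neq2$ let $\sigma$ be the sign of $\mu-2$. This is also the sign of $\sin3\theta$. We normalize $\varphi=\exp\int_0^xw$.

\begin{lem}\label{lem:apriori}
Let $\mu\ne2$ be good. Then $Y'<0$ on $\Rp$, $\sigma Y(0)>0$, and $|w\varphi^2|\ge w(0)\sin\theta$ on $\Gamma$. In the interior of $S$ we have $\im(e^{i\theta}w)\ge0$, and
\begin{equation}\label{eq:halfplanes}
\begin{aligned}
&\im m'\ge0, &&\im(x^2P)\ge0, &&\text{if }\mu>2,\\
&\im m'\le0\le\re m',\quad &&\im(x^{2-\pi/\theta}P)\le0,\quad &&\text{if }\mu<2 .
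\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By (a) and the asymptotics, $w>0$ and $Y'<0$ on $\Rp$. Since $v'(0)=-Y'(0)\sin3\theta$ and $v'=-2wv$, we get
\[
\sigma v'>0,\qquad\sigma v<0,\qquad\sigma\im P>0\qquad\text{on }\Rp .
\]
As $v(0)=-Y(0)\sin2\theta$, this gives $\sigma Y(0)>0$. On $\Gamma$ the function $e^{2i\theta}m$ is real. So (b) and \eqref{eq:flux} give $|w\varphi^2|\ge J\ge w(0)\sin\theta>0$ there.

By (a) and \eqref{eq:asy}, the arguments of $m'$, $w$ and $P$ are bounded harmonic functions, continuous on $S$. Choose the branches that tend to $0$ along $\Rp$. Their boundary values lie in the following sets:
\[
\begin{array}{c|ccc}
 &\Rp\ \ (\mu>2)&\Rp\ \ (\mu<2)&\Gamma\\ \hline
\arg m'&(0,\pi)&(-\pi/2,0)&\{\pi-3\theta\}\\
\arg w&\{0\}&\{0\}&(-\theta,\pi-\theta)\\
\arg P&(0,\pi)&(-\pi,0)&(-2\theta,\pi-2\theta)
\end{array}
\]
Here $\pi-3\theta$ lies in $(0,\pi)$ if $\mu>2$, and in $(-\pi/2,0)$ if $\mu<2$. The remaining assertions follow from the maximum principle, applied to $\arg m'$, to $\arg w$, and to $\arg P+2\arg x$ or $\arg P+(2-\pi/\theta)\arg x$.
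\end{proof}

\subsection{Proof of Proposition \ref{prop:good}}

Let good values $\mu_n$ tend to $\mu\in(0,8)$. We must show that $\mu$ is good. By Lemma \ref{lem:two} we may assume that $\mu\ne2$ and that all $\mu_n-2$ have the sign $\sigma$. Objects belonging to $\mu_n$ carry the index $n$.

By Lemma \ref{lem:apriori}, the families $m_n'$ and $w_n$ are normal in the interior of $S$. By Lemma \ref{lem:inf}, they converge for large $|x|$, as does $m_n$. Vitali's theorem shows that $m,w,P$ continue holomorphically to the interior of $S$, as locally uniform limits. They satisfy \eqref{eq:halfplanes}. By Hurwitz's theorem, $m',w,P$ have no interior zeros. It remains to examine the boundary.

\medskip\noindent\emph{Step 1: $m$ is regular on $S$.}
Approach a nonzero boundary point along the normal, and let $\rho$ be the distance to it. By \eqref{eq:halfplanes} and (F1), $m'=O(1/\rho)$, so $m=O(|\log\rho|)$. Then $m''=6m^2-x^\mu$ is integrable, and $m',m$ are bounded. By (F3), $m$ is holomorphic at that point.

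In particular, $Y$ exists on $(0,\infty)$, where $Y'=\lim Y_n'\le0$. It is bounded near $0$. For $\mu>2$ this is Proposition \ref{prop:axis}. For $\mu<2$ it follows from monotonicity and $Y_n\le Y_n(0)<0$. So $Y$ and $Y'$ have limits at $0$. By (F3) and the identity theorem, $m$ agrees near the vertex with a local solution that is regular for $|\arg x|\le\theta$.

\medskip\noindent\emph{Step 2: $m'$ has no boundary zeros, and (c) holds.}
A zero of $Y'$ in $(0,\infty)$ would be multiple, since $Y'\le0$. Then $m'$ could not map the adjacent half-disc into a half-plane. So $Y'<0$ on $(0,\infty)$.

Suppose $Y'(0)=0$. Since $Y''(0)=6Y(0)^2$ and $Y'\le0$, also $Y(0)=0$. Then $m'\sim-x^{\mu+1}/(\mu+1)$ as $x\to0$. For small positive $\arg x$ this has negative real and imaginary parts, contrary to \eqref{eq:halfplanes}. Thus $Y'(0)<0$, and $\sigma v'(0)>0$.

Now $v$ is analytic on $(0,\infty)$, is not identically zero, tends to $0$ at infinity, and satisfies $\sigma v'\ge0$. Hence $\sigma v<0$ on $\Rp$, and so $\sigma Y(0)>0$. We claim that $\sigma v'>0$ on $\Rp$.

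Let $\mu>2$, and suppose $v'(x_1)=0$ with $x_1>0$. This is a minimum of $v'$, so $v''(x_1)=0$. By \eqref{eq:real}, $M(x_1)=0$, and hence $M''(x_1)<0$. For small $s>0$ we then have
\[
\im m'(x_1+is)=sM''(x_1)+O(s^2)<0,
\]
contrary to \eqref{eq:halfplanes}.

Let $\mu<2$, so that $\pi/3<\theta<\pi/2$. Then $M(0)=Y(0)\cos2\theta>0$ and $M'(0)=Y'(0)\cos3\theta>0$. Since $M'\ge0$, we have $M>0$ and $v''=12Mv>0$ on $\Rp$. Together with $v'\le0$, this gives $v'<0$. Moreover, if $M'(x_1)=0$ with $x_1>0$, then
\[
\re m'(x_1+is)=-sv''(x_1)+O(s^2)<0
\]
for small $s>0$, contrary to \eqref{eq:halfplanes}. This proves the claim and (c).

\medskip\noindent\emph{Step 3: $w$ and $P$ are regular on $S$.}
Since $v\not\equiv0$, we have $C\ne0$. So $d=(m^*-m)/C$ is regular and nonzero near each point of $\Rp$, the vertex included. Hence $w$ and $P$ are regular there. By \eqref{eq:real} and Step 2, $w>0$ and $P\ne0$ on $\Rp$.

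Fix a large $X$. On $[0,X]$ and on the arc $|x|=X$, the zero-free functions $w_n\varphi_n^2$ are bounded away from zero uniformly in $n$, by (F3) and Lemma \ref{lem:inf}. The same holds on $\Gamma_n$ by Lemma \ref{lem:apriori}, since $w_n(0)\to w(0)>0$. The minimum modulus principle, followed by passage to the limit, gives $|w\varphi^2|\ge1/K$ in the interior of $S\cap\{|x|\le X\}$.

By \eqref{eq:halfplanes} and (F1), the other hypothesis of Lemma \ref{lem:bdry} also holds at each point of $\Gamma\setminus\{0\}$. Since $A=3m$ is holomorphic there and $X$ is arbitrary, $w$ and $P$ are regular on $S$.

\medskip\noindent\emph{Step 4: condition (b).}
Put $u(r)=e^{i\theta}w(re^{i\theta})$ and $\Pi(r)=e^{2i\theta}P(re^{i\theta})$. By (F3) and (b) for $\mu_n$, we have $\im\Pi\ge0$ on $\Rp$. Then \eqref{eq:flux} gives $\im u>0$ on $\Rp$; in particular $w\ne0$ on $\Gamma$. By \eqref{eq:sys1} and \eqref{eq:ray},
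\begin{equation}\label{eq:Pi}
\Pi'=4u\Pi-9Y' .
\end{equation}

Consider first $r=0$. We have $\Pi(0)=e^{2i\theta}V_0-3Y(0)$, where
\[
V_0=3m(0)+P(0)=w'(0)+w(0)^2
\]
is real. If $\mu<2$, then \eqref{eq:Pd} gives
\[
V_0=3M(0)+\frac{9}{d(0)^{2}}\int_0^\infty M'd^2\,dx>0,
\]
so $\im\Pi(0)>0$. If $\mu>2$ and $\im\Pi(0)=0$, then $V_0=0$ and $\Pi(0)=-3Y(0)<0$. By \eqref{eq:Pi}, $\im\Pi'(0)<0$, which contradicts $\im\Pi\ge0$.

Now suppose $\im\Pi(r_0)=0$ with $r_0>0$. This is a minimum, so
\[
0=\im\Pi'(r_0)=4\Pi(r_0)\im u(r_0).
\]
Hence $\Pi(r_0)=0$ and $\Pi'(r_0)=-9Y'(r_0)>0$. By (F3), $\Pi_n\to\Pi$ uniformly on a complex disc about $r_0$. So $\Pi_n$ has a zero $r_n\to r_0$. Since $P_n$ has no zeros on $S_n$, we must have $\im r_n>0$. But then
\[
\Pi_n(\re r_n)=-i\,\im r_n\,\bigl(\Pi'(r_0)+o(1)\bigr)
\]
has negative imaginary part for large $n$. This contradicts (b) for $\mu_n$.

Thus (b) holds, and in particular $P\ne0$ on $\Gamma$. This completes the verification of (a), so $\mu$ is good. \qed

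\section{Proofs of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Parts (ii) and (iii) were proved in Section \ref{sec:axis}. Let $0<\mu<8$. By Proposition \ref{prop:good}, $m$ and $w$ are regular on $S$, and $Y'<0$ on $\Rp$. Since $d'=-2wd$, the functions $d$ and $m^*=m+Cd$ are regular on $S$ too. Hence $Y$ is regular on $\Sigma_{2\theta}$.

Let $\mu\ne2$. The proof of Lemma \ref{lem:apriori} shows that $v\ne0$, so $C\ne0$. A nonzero Stokes multiplier produces singularities just beyond the edge, by the mechanism of Costin and Costin \cite{CC}. We give the short argument for our case.

For large $T$ and small $\varepsilon>0$, consider the region
\[
\im t\ge T,\qquad|t^{-a/2}e^{-t}|\le\varepsilon.
\]
It is invariant under translation to the right, and \eqref{eq:volt} is still a contraction on $\sup|\chi|\le1/2$ there. This continues the solution $h^*$ of \eqref{eq:h} that corresponds to $m^*$. Choose $t_n$ with $\im t_n\to\infty$ and $|t_n^{-a/2}e^{-t_n}|=\varepsilon$. Then $\arg t_n\to\pi/2$. A subsequence of $h^*(t_n+s)$ converges in $\re s>0$ to a solution of $H''=(H^2-1)/2$ with $|H-1|$ comparable to $e^{-\re s}$. Hence
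\[
H(s)=1+3\sinh^{-2}\bigl((s-s_0)/2\bigr)
\]
for some $s_0\in\mathbb C$. Suppose $Y$ were holomorphic in a wider sector, which we may take to be symmetric. Then $h^*(t_n+s)$ would be holomorphic on any fixed disc for large $n$. By (F3), the subsequence would converge uniformly on a small circle about $s_0$, and hence inside it. This is impossible, since $H$ has a pole at $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Use \eqref{eq:sys} with $w=y$, $A=Q/2$ and $(\kappa,\gamma)=(2,1)$, and put $\varphi=\exp\int_0^xy$. On $(0,\infty)$ we have $(P\varphi^{-2})'=-A'\varphi^{-2}\le0$. So $P\varphi^{-2}$ has a limit $L\in[-\infty,\infty)$ at $+\infty$.

If $L>0$, then $\varphi''\ge L\varphi^3$ and $\varphi'>0$. This forces $\varphi$ to blow up at a finite point, which is impossible. If $L<0$, then $(y'+y^2)'=2yP<0$ for large $x$. So $y'+y^2$ is bounded above, and $y$ is bounded. Since $Q\to\infty$, we get $y''\le-y$ for large $x$, which is impossible for a positive function.

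Thus $L=0$, which means that $P=P[y]$. Case (I) of Proposition \ref{prop:pos} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The solution is convex and tends to $0$, so $y'<0$ on $\Rp$. Since $y''\ge y$ for $x\ge1$, both $y$ and $y'$ decay at least exponentially. Therefore
\[
E(x)=\int_x^\infty\mu s^{\mu-1}y(s)^2\,ds.
\]
In the notation \eqref{eq:red}, this says that $P=P[w]$, with $w>0$ on $\Rp$. By case (II) of Proposition \ref{prop:pos}, $w$ is regular on $\Sigma_{\pi/(\mu+2)}$. Hence
\[
y(x)=y(0)\exp\Bigl(-\frac2{p-1}\int_0^xw\Bigr)
\]
is regular and zero-free there.
\end{proof}

\begin{rem}
The range considered in \cite{OD} is $\mu>-4$. For $\mu=0$ the solution $Y$ is constant. For $-4<\mu<0$, put $z=x^{\mu/2}/\sqrt6$. The function $\frac12Y'^2-2(Y-z)^2(Y+2z)$ tends to $0$ at $+\infty$, and its derivative $12zz'(Y-z)$ is positive while $Y<z$. As in Proposition \ref{prop:axis}, $Y$ never reaches $z$, and so exists on $(0,\infty)$. Thus, over the whole range $\mu>-4$, the solution $Y_\mu$ is free of singularities on $(0,\infty)$ exactly when $\mu\le8$.
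\end{rem}

\begin{rem}
We do not claim Novokshenov's statement for all $2$-truncated solutions. Theorems \ref{thm:2} and \ref{thm:3} require positivity on the bisecting ray, and the proofs use it in an essential way. We have also not treated the tritronqu\'ee solutions of \eqref{eq:P2} constructed in \cite{HJ}.
\end{rem}

\end{document}
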